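\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\init}{\trianglelefteq}

\title[The strength of a $P_{\kappa^{++}}$-point]{The exact consistency strength of a $P_{\kappa^{++}}$-point, and a small ultrafilter number without supercompactness}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Benhamou and Goldberg proved that a $P_{\kappa^{++}}$-point on a measurable cardinal $\kappa$ yields an inner model with a $2$-strong cardinal. The known constructions of such ultrafilters use supercompactness. We force a normal simple $P_{\kappa^{++}}$-point from a $2$-strong cardinal, which turns their theorem into an equiconsistency. The same forcing gives a measurable cardinal with $\mathfrak u_\kappa=\kappa^+<2^\kappa$ from a $3$-strong cardinal. It also shows that $\mathfrak p_\kappa$ and $\mathfrak t_\kappa$ cannot be added to their list of characteristics determined by a simple $P_\lambda$-point.
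\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa<\lambda$ be regular uncountable cardinals. For $X,Y\subseteq\kappa$ write $X\subseteq^*Y$ if $X\setminus Y$ is bounded in $\kappa$. A uniform ultrafilter on $\kappa$ is a \emph{$P_\lambda$-point} if every subfamily of size less than $\lambda$ has a $\subseteq^*$-lower bound in the ultrafilter. It is a \emph{simple} $P_\lambda$-point if it is generated, modulo bounded sets, by a $\subseteq^*$-decreasing sequence of length $\lambda$.

The cardinal $\kappa$ is \emph{$n$-strong} if it is the critical point of an elementary $j:V\to M$ with $V_{\kappa+n}\subseteq M$. For a cardinal $\Theta>\kappa$, it is \emph{$H(\Theta)$-strong} if it is the critical point of an elementary $j:V\to M$ with $H(\Theta)\subseteq M$ and $j(\kappa)>\Theta$. Under GCH, $n$-strong is the same as $H(\kappa^{+n})$-strong for $1\le n<\omega$.

\subsection*{Previous results}
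Benhamou and Goldberg \cite[Theorems 1.1 and 3.2]{BG} proved the following.
\begin{itemize}
\item[(BG1)] If there is a simple $P_\lambda$-point on $\kappa$, then
$\mathfrak u_\kappa=\mathfrak u^{com}_\kappa=\mathfrak b_\kappa=\mathfrak d_\kappa=\mathfrak s_\kappa=\mathfrak r_\kappa=\lambda$.
\item[(BG2)] If there is a $P_{\kappa^{++}}$-point on $\kappa$, then there is an inner model with a $2$-strong cardinal.
\end{itemize}
(BG2) improved Gitik's lower bound of a $\mu$-measurable cardinal, which appears in \cite{B}.\footnote{The introduction of \cite{BG} also states a version of (BG2) for $P_\lambda$-points, with the conclusion ``$\lambda$-strong''. The degree of strength there has to be measured by $H(\lambda)$ rather than $V_{\kappa+\lambda}$, so that $\lambda=\kappa^{++}$ gives (BG2). We use only (BG2).}

The known upper bounds come from iterating Mathias forcing over a supercompact cardinal. This method is due to Carlson (unpublished) and was developed by Brooke-Taylor, Fischer, Friedman and Montoya \cite{BFFM}. It was also the only known way to obtain $\mathfrak u_\kappa<2^\kappa$ at a measurable cardinal. Below a strong cardinal, Ben-Neria and Gitik \cite{BNGi} obtained $\mathfrak s_\kappa>\kappa^+$, and Ben-Neria and Garti \cite{BNGa} obtained $\mathfrak r_\kappa<2^\kappa$. The latter model has a simple \emph{pseudo}-$P_{\kappa^+}$-point \cite{BG}, for which the diagonalizing sets need not belong to the ultrafilter.

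Benhamou and Goldberg ask for the exact consistency strength of a $P_{\kappa^{++}}$-point \cite[Question 4.2]{BG}. In their Section 2 they also ask whether $\mathfrak u_\kappa=\kappa^+<2^\kappa$ can be obtained at an inaccessible from much less than a supercompact, and whether a simple $P_\lambda$-point determines $\mathfrak a_\kappa$, $\mathfrak i_\kappa$, $\mathfrak p_\kappa$ and $\mathfrak t_\kappa$.

\subsection*{New results}

\begin{theorem}\label{main}
Assume GCH. Let $\Theta\ge\kappa^{++}$ be regular, with $|\gamma|^\kappa<\Theta$ for all $\gamma<\Theta$, and let $\kappa$ be $H(\Theta)$-strong. Let $\lambda$ and $\theta$ be cardinals such that either
\begin{enumerate}
\item[(a)] $\lambda=\theta=\Theta$, or
\item[(b)] $\Theta=\theta^+$, and $\lambda$ is regular with $\kappa<\lambda\le\theta$.
\end{enumerate}
Then there is a forcing extension, preserving all cardinals and cofinalities $\ge\kappa$, in which
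\begin{enumerate}
\item $\kappa$ carries a normal ultrafilter that is a simple $P_\lambda$-point;
\item $2^\kappa=\theta$;
\item $\mathfrak p_\kappa=\mathfrak t_\kappa=\kappa^+$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{equi}
The following are equiconsistent over ZFC.
\begin{enumerate}
\item There is a $2$-strong cardinal.
\item Some measurable cardinal $\kappa$ carries a $P_{\kappa^{++}}$-point.
\item Some measurable cardinal $\kappa$ carries a normal simple $P_{\kappa^{++}}$-point.
\end{enumerate}
\end{corollary}

\begin{proof}
(3) implies (2), and (BG2) gives a model of (1) from (2). It is standard that if there is a $2$-strong cardinal, then there is one in an extender model, where GCH holds (see \cite{Z}). Over that model apply Theorem \ref{main}(a) with $\Theta=\kappa^{++}$.
\end{proof}

Benhamou \cite{B} showed that (2) is equiconsistent with the existence of a $\kappa$-complete $(\kappa^+,\kappa^+)$-cohesive ultrafilter on a measurable $\kappa$, whose consistency Kanamori had asked about. So that statement also has exactly the strength of a $2$-strong cardinal.

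Theorem \ref{main}(b) and (BG1) give the next corollary.

\begin{corollary}\label{smallu}
Assume GCH, let $\kappa<\lambda=\cf(\lambda)\le\theta$ with $\cf(\theta)>\kappa$, and let $\kappa$ be $H(\theta^+)$-strong. In a forcing extension preserving cardinals $\ge\kappa$, the cardinal $\kappa$ is measurable and
\[
\mathfrak p_\kappa=\mathfrak t_\kappa=\kappa^+,\qquad
\mathfrak s_\kappa=\mathfrak b_\kappa=\mathfrak d_\kappa=\mathfrak r_\kappa=\mathfrak u_\kappa=\mathfrak u^{com}_\kappa=\lambda,\qquad 2^\kappa=\theta .
\]
In particular, a $3$-strong cardinal suffices for a measurable $\kappa$ with $\mathfrak u_\kappa=\kappa^+<2^\kappa$.
\end{corollary}

These corollaries answer the first two questions above. In the models of \cite{BFFM} there is a simple $P_\lambda$-point and $\mathfrak p_\kappa=\mathfrak t_\kappa=\lambda$ (see \cite[\S1]{BG}). Hence a simple $P_\lambda$-point with $\lambda>\kappa^+$ determines neither $\mathfrak p_\kappa$ nor $\mathfrak t_\kappa$. We do not treat $\mathfrak a_\kappa$ and $\mathfrak i_\kappa$, and we do not claim that the hypothesis of Corollary \ref{smallu} is optimal.

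\subsection*{Method}
The forcing is a variant of Merimovich's extender-based Magidor--Radin forcing \cite{M}, with extenders of varying lengths as in \cite{BNGi}. The Prikry argument and the repeat point argument follow the usual ones for Radin forcing, due to Radin and Mitchell (see \cite[\S5]{Gi}). We prove every property of the forcing that we use.

There are two new ingredients. First, given a strong extender $J$, we build a coherent sequence that does not contain $J$, but whose members agree with $J$ on arbitrarily long initial segments. Second, each Radin point carries \emph{marks}, which record the initial segments of the extender that produced it. The points marked for $J\rs\beta$ diagonalize the measures derived from $J\rs\beta$. Since $J$ itself extends $J\rs\beta$, this set of points also belongs to the final ultrafilter.

The rest of the paper proves Theorem \ref{main}, whose hypotheses we now assume. Stronger conditions are smaller.

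\section{The extender sequence}

All extenders are short. We write $j_E$ for the ultrapower embedding of $E$, $\lh(E)$ for its length, and $e\init E$ if the extender $e$ equals $E\rs\lh(e)$. An extender with critical point $\xi$ is \emph{closed} if its ultrapower is closed under $\xi$-sequences. For this it suffices that the ultrapower contain all $\xi$-sequences from $\lh(E)$.

We use the following standard absoluteness fact. Let $N$ be an inner model of ZFC closed under $\xi$-sequences. Then $N$ and $V$ agree on whether $E\in N$ is an extender with critical point $\xi$, and on whether it is closed, and $j_E^N=j_E\rs N$. This holds because all functions from $[\xi]^{<\omega}$ into $N$ belong to $N$.

By GCH, fix a bijection $w:\kappa\to V_\kappa$ with $w[\delta]=H(\delta)$ for all infinite cardinals $\delta\le\kappa$. If $j$ witnesses that $\kappa$ is $H(\Theta)$-strong, then $j(w)[\delta]=H(\delta)$ for all infinite cardinals $\delta\le\Theta$.

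\begin{lemma}
There are a witness $j:V\to M$ to the $H(\Theta)$-strength of $\kappa$ with ${}^\kappa M\subseteq M$, and a cardinal-valued $h:\kappa\to\kappa$, such that $j(h)(\kappa)=\Theta$.
\end{lemma}

\begin{proof}
By the preceding remark, if $\delta\in(\kappa,\Theta]$ is a cardinal, then the extender of length $\delta+1$ derived from any witness shows that $\kappa$ is $H(\delta)$-strong. Choose a witness $j:V\to M$ given by an extender of length $\Theta+1$, with $j(\kappa)$ least. Since $\Theta$ is regular and $H(\Theta)\subseteq M$, we have ${}^\kappa M\subseteq M$.

For $\delta<\Theta$ the derived extenders lie in $H(\Theta)$, so $\kappa$ is $H(\delta)$-strong in $M$. It is not $H(\Theta)$-strong in $M$: a witnessing extender $E\in M$ of length $\Theta+1$ would be a witness in $V$ with $j_E(\kappa)<j(\kappa)$, since $j(\kappa)$ is inaccessible in $M$. So let $h(\xi)$ be the least cardinal $\delta\in(\xi,\kappa)$ such that $\xi$ is not $H(\delta)$-strong, or $\xi^+$ if there is none.
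\end{proof}

Fix such $j$ and $h$. Let $J$ be the extender of length $\Theta$ derived from $j$. Let $L$ be the set of inaccessible $\xi<\kappa$ with $h[\xi]\subseteq\xi$.

By recursion on $\xi\in L$ we define a sequence
\[
\E(\xi)=\seq{(e^\xi_\tau,E^\xi_\tau):\tau<o(\xi)},\qquad o(\xi)\le h(\xi).
\]
A \emph{candidate} at stage $\tau<h(\xi)$ is a pair $(e,E)\in H(h(\xi))$ such that
\begin{itemize}
\item $E$ is a closed extender with critical point $\xi$, and $e\init E$;
\item $e\ne e^\xi_\alpha$ for all $\alpha<\tau$;
\item $j_E(\E\rs\xi)(\xi)=\E(\xi)\rs\tau$.
\end{itemize}
At stage $\tau$ choose the candidate for which $(w^{-1}(e),w^{-1}(E))$ is lexicographically least. Stop when there is no candidate, or on reaching $h(\xi)$.

Let $\mathcal S=j(\E)(\kappa)=\seq{(e_\tau,E_\tau):\tau<\ell}$, where $\ell\le\Theta$. By absoluteness, $\mathcal S$ is the result of the same recursion carried out at $\kappa$ in $V$, using $\Theta$ and $j(w)\rs\Theta$.

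For $\kappa<\gamma<\Theta$ let $\mathcal H_\gamma=\{j(g)(a):a\in[\gamma]^{<\omega},\ g:[\kappa]^{|a|}\to V\}$. This is an elementary substructure of $M$ with transitive collapse $\Ult(V,J\rs\gamma)$. Put
\[
C=\{\gamma\in(\kappa,\Theta):\mathcal H_\gamma\cap\Theta=\gamma\text{ and }{}^\kappa\gamma\subseteq\mathcal H_\gamma\}.
\]
We have $|\mathcal H_\gamma\cap\Theta|<\Theta$, $|{}^\kappa\gamma|<\Theta$ and $j(w)[\gamma]\subseteq\mathcal H_\gamma$. A closure argument of length $\kappa^+$ therefore shows that $C$ is unbounded in $\Theta$. Also, $C$ contains its limit points below $\Theta$ of cofinality greater than $\kappa$.

\begin{lemma}\label{seq}
\begin{enumerate}
\item If $\gamma\in C$, then $J\rs\gamma$ is closed, $j_{J\rs\gamma}(\E)(\kappa)=\mathcal S\rs\gamma$, and $\lh(e_\alpha)<\gamma$ for all $\alpha<\min(\gamma,\ell)$.
\item $\ell=\Theta$.
\item For each $\beta\in C$ there is $\alpha\ge\beta$ with $e_\alpha=J\rs\beta$.
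\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\mathcal H_\gamma\cap\Theta$ is an ordinal, $\mathcal H_\gamma\cap H(\Theta)$ is transitive. So the collapse fixes it pointwise. It includes ${}^\kappa\gamma$, so $J\rs\gamma$ is closed. We have $\mathcal S\in\mathcal H_\gamma$, so $(e_\alpha,E_\alpha)\in\mathcal H_\gamma\cap H(\Theta)$ for $\alpha<\min(\gamma,\ell)$. Hence $\lh(e_\alpha)<\gamma$, and $\mathcal S$ collapses to $\mathcal S\rs\gamma$.

(2) Otherwise take $\gamma\in C$ above $\ell$. By (1), $(J\rs\gamma,J\rs\gamma)$ is a candidate at stage $\ell$, a contradiction.

(3) Suppose $J\rs\beta$ is not any $e_\alpha$. Then $(J\rs\beta,J\rs\gamma)$ is a candidate at stage $\gamma$ for each $\gamma\in C\setminus\beta$. For all these $\gamma$, the extender $e_\gamma$ precedes $J\rs\beta$ in the enumeration $j(w)\rs\Theta$. But the $e_\gamma$ are distinct, and $J\rs\beta$ has fewer than $\Theta$ predecessors. So $J\rs\beta=e_\alpha$ for some $\alpha$, and $\alpha\ge\beta$ by (1).
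\end{proof}

Choose an increasing sequence $\seq{\beta_i:i<\lambda}$ in $C$ and ordinals $\alpha_i$ with
\[
\beta_i\le\alpha_i<\beta_{i+1},\qquad e_{\alpha_i}=J\rs\beta_i .
\]
In case (b), take $\beta_0\ge\theta$. Let $\mu=\sup_i\beta_i$. Then $\cf(\mu)=\lambda$ and $|\mu|=\theta=\theta^\kappa$. In case (a) we have $\mu=\Theta$, and in case (b) we have $\mu\in C$.

Extend $\E$ by setting $\E(\kappa)=\mathcal S\rs\mu$ and $o(\kappa)=\mu$. The elements of $L\cup\{\kappa\}$ are called \emph{levels}. If $\eta<\xi$ are levels, then $o(\eta)<\xi$. For a level $\xi$ and $\tau<o(\xi)$, let $j^\xi_\tau:V\to N^\xi_\tau$ be the ultrapower by $E^\xi_\tau$, and define its set of \emph{marks} by
\[
m^\xi_\tau=\{\alpha<\tau:e^\xi_\alpha\init E^\xi_\tau\}.
\]
At level $\kappa$ we use one \emph{extra index}, $\tau=\mu$. Let $j^\kappa_\mu:V\to N^\kappa_\mu$ be $j$ in case (a) and $j_{J\rs\mu}$ in case (b). Let $m^\kappa_\mu=\{\alpha<\mu:e_\alpha\init J\}$; this set contains every $\alpha_i$.

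For all indices, including the extra one,
\begin{equation}\label{coh}
{}^\xi N^\xi_\tau\subseteq N^\xi_\tau\qquad\text{and}\qquad j^\xi_\tau(\E\rs\xi)(\xi)=\E(\xi)\rs\tau .
\end{equation}
We omit the level from the notation when it is $\kappa$.

\section{Objects and measures}

Let $\xi$ be a level and $d\in[o(\xi)]^{\le\xi}$. The set $\Ob_\xi(d)$ of \emph{objects} consists of the triples $\nu=(\kappa_\nu,\pi_\nu,m_\nu)$ such that
\begin{itemize}
\item $\kappa_\nu\in L\cap\xi$; this is the \emph{level} of $\nu$;
\item $\pi_\nu$ is an injection from a subset of $d$ of size at most $\kappa_\nu$ into $o(\kappa_\nu)$;
\item $m_\nu\subseteq\dom\pi_\nu$.
\end{itemize}
We write $\dom\nu$ and $\ran\nu$ for $\dom\pi_\nu$ and $\ran\pi_\nu$. Note that $|\Ob_\xi(d)|\le\xi$, and that $\Ob_\xi(d)\subseteq\Ob_\xi(d')$ if $d\subseteq d'$. For $\nu\in\Ob_\xi(d')$ let $\nu\rs d=(\kappa_\nu,\pi_\nu\rs d,m_\nu\cap d)$.

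For each index $\tau$ define a seed and a $\xi$-complete ultrafilter:
\begin{align*}
s^\xi_\tau(d)&=\bigl(\xi,\ \{(j^\xi_\tau(\alpha),\alpha):\alpha\in d\cap\tau\},\ j^\xi_\tau[d\cap m^\xi_\tau]\bigr),\\
U^\xi_\tau(d)&=\{A\subseteq\Ob_\xi(d):s^\xi_\tau(d)\in j^\xi_\tau(A)\}.
\end{align*}
By \eqref{coh}, the seed belongs to $j^\xi_\tau(\Ob_\xi(d))$. Note that $s^\xi_\tau(d)=s^\xi_\tau(d\cap\tau)$. If $d\subseteq d'$, then $s^\xi_\tau(d')\rs j^\xi_\tau(d)=s^\xi_\tau(d)$. Hence $A\in U^\xi_\tau(d)$ if and only if its \emph{pullback} $\{\nu\in\Ob_\xi(d'):\nu\rs d\in A\}$ is in $U^\xi_\tau(d')$.

A set $A\subseteq\Ob_\xi(d)$ is \emph{large} if it is in $U^\xi_\tau(d)$ for all $\tau<o(\xi)$. It is \emph{positive} if it is in $U^\xi_\tau(d)$ for some $\tau<o(\xi)$. If $o(\xi)=0$, every set is large. For $\eta<\xi$ let $A_{>\eta}=\{\nu\in A:\kappa_\nu>\eta\}$. This set is large if and only if $A$ is.

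Write $\rho\prec\nu$ if $\kappa_\rho<\kappa_\nu$ and $\dom\rho\subseteq\dom\nu$. In that case put
\[
\rho/\nu=(\kappa_\rho,\ \pi_\rho\circ\pi_\nu^{-1},\ \pi_\nu[m_\rho])\in\Ob_{\kappa_\nu}(\ran\nu).
\]
The map $\rho\mapsto\rho/\nu$ is injective. Let $A/\nu=\{\rho/\nu:\rho\in A,\ \rho\prec\nu\}$. Largeness and positivity of $A/\nu$ always refer to the level $\kappa_\nu$ and the domain $\ran\nu$. For a function $f$ on $d$, let $f/\nu=f\circ\pi_\nu^{-1}$.

\begin{lemma}\label{refl}
Let $\tau$ be an index at level $\xi$, possibly the extra one. Let $s=s^\xi_\tau(d)$, $f:d\to V_\xi$ and $A\subseteq\Ob_\xi(d)$.
\begin{enumerate}
\item $j^\xi_\tau(f)/s=f\rs\tau$ and $j^\xi_\tau(A)/s=A\cap\Ob_\xi(d\cap\tau)$.
\item If $A\in U^\xi_\sigma(d)$ for all $\sigma<\tau$, then $\{\nu:A/\nu\text{ is large}\}\in U^\xi_\tau(d)$.
\item If $A\in U^\xi_\sigma(d)$ for some $\sigma<\tau$, then $\{\nu:A/\nu\text{ is positive}\}\in U^\xi_\tau(d)$.
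\end{enumerate}
\end{lemma}

\begin{proof}
The embedding fixes the values of $f$, which gives the first equation. An object $\rho'\prec s$ has level below $\xi$, and its domain is a subset of $j^\xi_\tau[d\cap\tau]$ of size less than $\xi$. So these objects are exactly the $j^\xi_\tau(\rho)$ with $\rho\in\Ob_\xi(d\cap\tau)$. Since $j^\xi_\tau(\rho)/s=\rho$, the second equation follows.

By \eqref{coh} and absoluteness, the measures that $N^\xi_\tau$ associates with the level $\xi$ and the domain $d\cap\tau$ are exactly $U^\xi_\sigma(d\cap\tau)$ for $\sigma<\tau$. For such $\sigma$, we have $A\cap\Ob_\xi(d\cap\tau)\in U^\xi_\sigma(d\cap\tau)$ if and only if $A\in U^\xi_\sigma(d)$, because the seeds coincide. Now (2) and (3) follow from (1).
\end{proof}

The next lemma is the reason for introducing marks.

\begin{lemma}\label{key}
\begin{enumerate}
\item If $\tau<\mu$ and $\alpha_i\in m_\tau$, then $m_\tau\cap\beta_i=m_\mu\cap\beta_i$, and $U_\tau(d)=U_\mu(d)$ for all $d\in[\beta_i]^{\le\kappa}$.
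\item For every $d\in[\mu]^{\le\kappa}$, every large subset of $\Ob(d)$ belongs to $U_\mu(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the conclusion of (1) assuming only that $\beta_i\le\tau<\mu$ and $J\rs\beta_i\init E_\tau$. This assumption holds if $\alpha_i\in m_\tau$, and also if $\tau=\alpha_i$. The latter case gives (2), since $\cf(\mu)>\kappa$ and so $d\subseteq\beta_i$ for some $i$.

For $\alpha<\beta_i$ we have $\lh(e_\alpha)<\beta_i$. So $e_\alpha\init E_\tau$ if and only if $e_\alpha\init J$, and the marks agree below $\beta_i$.

Let $\bar\jmath=j_{J\rs\beta_i}$. There are factor embeddings $k,k'$, both the identity on $\beta_i$, with $j_\tau=k\circ\bar\jmath$ and $j_\mu=k'\circ\bar\jmath$. Since $J\rs\beta_i$ is closed, its ultrapower contains
\[
\bar s=\bigl(\kappa,\ \{(\bar\jmath(\alpha),\alpha):\alpha\in d\},\ \bar\jmath[d\cap m_\mu]\bigr).
\]
The maps $k$ and $k'$ are the identity on $\kappa+1$, so they act pointwise on sets of size at most $\kappa$. Thus $k(\bar s)=s_\tau(d)$ and $k'(\bar s)=s_\mu(d)$. Both ultrafilters therefore equal $\{A:\bar s\in\bar\jmath(A)\}$.
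\end{proof}

For each $d\in[\mu]^{\le\kappa}$ fix a continuous $\subseteq$-increasing sequence $\seq{d(\eta):\eta<\kappa}$ with union $d$ and $|d(\eta)|\le|\eta|$. Call $\nu\in\Ob(d)$ \emph{thin} (for $d$) if $\dom\nu\subseteq d(\kappa_\nu)$. For each $\eta<\kappa$, there are fewer than $\kappa$ thin objects of level at most $\eta$.

\begin{lemma}\label{diag}
Let $d\in[\mu]^{\le\kappa}$.
\begin{enumerate}
\item For $\tau\le\mu$, $\{\nu:\dom\nu=d(\kappa_\nu)\cap\tau\}\in U_\tau(d)$. In particular, the thin objects form a large set.
\item If $B_\eta$ is large for each $\eta<\kappa$, then so is $\triangle_\eta B_\eta=\{\nu:\forall\eta<\kappa_\nu\ (\nu\in B_\eta)\}$.
\item Let $Z\subseteq\Ob(d)$, and let $B_\nu$ be large for each $\nu\in Z$. There is a large $D$ such that $D_{>\kappa_\nu}\subseteq B_\nu$ for all $\nu\in D\cap Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $\kappa$th term of $j_\tau(\seq{d(\eta):\eta<\kappa})$ is $j_\tau[d]$.
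(2) Every seed has level $\kappa$.
(3) Let $B_\eta$ be the intersection of the $B_\nu$ over thin $\nu\in Z$ of level at most $\eta$. Let $D$ be the set of thin members of $\triangle_\eta B_\eta$.
\end{proof}

\section{The forcing}

For a level $\xi$ let
\[
\Val_\xi=\{\emptyset\}\cup\{(\eta,\alpha,\epsilon):\eta\in L\cap\xi,\ \alpha<o(\eta),\ \epsilon<2\}\subseteq V_\xi .
\]
A \emph{block of level $\xi$} is a triple $b=(\xi,f,A)$, where $f:d\to\Val_\xi$ for some $d\in[o(\xi)]^{\le\xi}$, and $A\subseteq\Ob_\xi(d)$ is large. We call $d$, $f$ and $A$ its domain, function and set. A block $b'=(\xi,f',A')$ is a \emph{direct extension} of $b$, written $b'\le^*b$, if $f'\supseteq f$ and $\nu\rs d\in A$ for all $\nu\in A'$.

Let $\nu\in\Ob_\xi(d)$. For $\alpha\in\dom\nu$ write $\nu(\alpha)=(\kappa_\nu,\pi_\nu(\alpha),\epsilon)$, where $\epsilon=1$ if $\alpha\in m_\nu$ and $\epsilon=0$ otherwise. Let $f^\nu$ be obtained from $f$ by replacing $f(\alpha)$ with $\nu(\alpha)$ for each $\alpha\in\dom\nu$. Put
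\[
b/\nu=(\kappa_\nu,f/\nu,A/\nu),\qquad b^\nu=(\xi,f^\nu,A_{>\kappa_\nu}).
\]
Then $b^\nu$ is a block. We say that $\nu$ is \emph{addable} to $b$ if $\nu\in A$ and $b/\nu$ is a block. In that case we put $b+\nu=\seq{b/\nu,b^\nu}$. By Lemma \ref{refl}(1,2), \emph{the objects addable to $b$ form a large set}.

A sequence $\vec\nu=\seq{\nu_1,\dots,\nu_n}$ is addable to $b$ if each $\nu_k$ is addable to $b^{\nu_1\cdots\nu_{k-1}}$, where superscripts are applied successively. We then put
\[
b+\vec\nu=\seq{b/\nu_1,\ b^{\nu_1}/\nu_2,\ \dots,\ b^{\nu_1\cdots\nu_{n-1}}/\nu_n,\ b^{\nu_1\cdots\nu_n}} .
\]

A \emph{string} is a finite sequence of blocks of increasing levels, such that every object in the set of a block has level greater than that of the preceding block. We identify a block with a string of length one. Let $\tp(r)$ be the last level of the string $r$, or $0$ if $r$ is empty.

For strings, $q\le p$ means that $q$ is obtained from $p$ by finitely many steps of the following two kinds:
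\begin{itemize}
\item replace a block by a direct extension;
\item replace a block $b$ by $b+\nu$, where $\nu$ is addable to $b$.
\end{itemize}
We write $q\le^*p$ if only steps of the first kind are used.

\emph{The forcing $\PP$ is the set of strings $p$ with $\tp(p)=\kappa$.} A \emph{stem} is a string $r$ with $\tp(r)<\kappa$. Every stem belongs to $V_\kappa$.

We use the following immediate facts without comment. The extensions of a string $r\cat u$ are exactly the strings $r'\cat u'$ with $r'\le r$ and $u'\le u$. The function of a block can be enlarged arbitrarily by a direct extension, by pulling back the set. Two strings with the same levels, and with compatible functions at each level, have a common direct extension.

\begin{lemma}\label{nf}
Let $b=(\xi,f,A)$ be a block with domain $d$.
\begin{enumerate}
\item If $b'\le^*b$ and $\nu'$ is addable to $b'$, then $\nu=\nu'\rs d$ is addable to $b$, and $b'+\nu'\le^*b+\nu$. The same holds for finite sequences of objects.
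\item Let $\rho\prec\nu$ be in $\Ob_\xi(d)$. Then $\seq{\rho,\nu}$ is addable to $b$ if and only if $\nu$ is addable to $b$ and $\rho/\nu$ is addable to $b/\nu$. In that case $b+\seq{\rho,\nu}=(b/\nu+\rho/\nu)\cat b^\nu$.
\item If $\seq{\nu_1,\dots,\nu_n}$ is addable to $b$ and $\nu_l\prec\nu_n$ for all $l<n$, then $\nu_n$ is addable to $b$, and
\[
b+\seq{\nu_1,\dots,\nu_n}=\bigl(b/\nu_n+\seq{\nu_1/\nu_n,\dots,\nu_{n-1}/\nu_n}\bigr)\cat b^{\nu_n}.
\]
\item $u\le b$ if and only if $u\le^*b+\vec\nu$ for some $\vec\nu$ addable to $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\nu\in A$, $f/\nu\subseteq f'/\nu'$ and $f^\nu\subseteq(f')^{\nu'}$. If $\rho'\in A'$ and $\rho'\prec\nu'$, then $\rho'\rs d\in A$, $\rho'\rs d\prec\nu$, and $(\rho'/\nu')\rs\ran\nu=(\rho'\rs d)/\nu$. So the pullback of $A/\nu$ includes the large set $A'/\nu'$. Hence $A/\nu$ is large and $b'+\nu'\le^*b+\nu$. For sequences, use induction.

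(2) The definitions give
\[
(b/\nu)/(\rho/\nu)=b/\rho,\qquad (b/\nu)^{\rho/\nu}=b^\rho/\nu,\qquad b^{\rho\nu}=b^\nu .
\]
Both sides of the equivalence thus require that $\rho,\nu\in A$ and that $b/\rho$ be a block. Given this, it remains to see that $b^\rho/\nu$ is a block if and only if $b/\nu$ is. Their sets agree above $\kappa_\rho$. Their functions differ only on $\pi_\nu[\dom\rho]$, where both take values in $\Val_{\kappa_\nu}$.

(3) Use induction on $n$. Apply the induction hypothesis to $b^{\nu_1}$ and $\seq{\nu_2,\dots,\nu_n}$, and then apply (2) to $\nu_1\prec\nu_n$.

(4) It suffices to show that the strings of the stated form are closed under steps of the second kind. Let $u\le^*b+\seq{\nu_1,\dots,\nu_n}$, and add an object to the $k$th block of $u$. By (1), the result directly extends the string obtained by adding the restricted object to the $k$th block of $b+\vec\nu$. If $k=n+1$, call the restricted object $\rho$. If $k\le n$, it is $\rho/\nu_k$ for a unique $\rho\prec\nu_k$. In both cases, using (2) in the second, the result directly extends
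\begin{equation}\label{insert}
b+\seq{\nu_1,\dots,\nu_{k-1},\rho,\nu_k,\dots,\nu_n}.
\end{equation}
This has the required form.
\end{proof}

\begin{lemma}\label{cc}
$\PP$ has the $\kappa^{++}$-chain condition.
\end{lemma}

\begin{proof}
There are $\kappa$ stems, and $2^\kappa=\kappa^+$. By the $\Delta$-system lemma, among any $\kappa^{++}$ conditions there are two with the same stem and compatible last functions.
\end{proof}

\section{Deciding names}

In this section $f,f',\bar f,g$ denote functions of blocks of level $\kappa$. A \emph{variant} of $f$ is such a function with the same domain that differs from $f$ in fewer than $\kappa$ places. There are at most $\kappa$ variants of $f$. If $q\le p$ have last functions $g$ and $f$ respectively, then $g\rs\dom f$ is a variant of $f$.

Let $\dot x$ be a name for an ordinal and let $r$ be a stem. We say that \emph{$(r,f)$ decides $\dot x$ with value $\zeta$} if some condition $r\cat(\kappa,f,A)$ forces $\dot x=\zeta$. The value is unique, and $(r,g)$ then decides $\dot x$ with the same value for every $g\supseteq f$.

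Call $f$ \emph{saturated for $\dot x$} if the following holds for all stems $r$ and all variants $\bar f$ of $f$: if $(r,g)$ decides $\dot x$ for some $g\supseteq\bar f$, then $(r,\bar f)$ decides $\dot x$. Variants of a saturated function are saturated.

\begin{lemma}\label{sat}
Given $\kappa$ names for ordinals, every $f$ extends to a function that is saturated for all of them.
\end{lemma}

\begin{proof}
A \emph{task} for $f$ is a triple $(r,\dot x,v)$, where $r$ is a stem, $\dot x$ is one of the names, and $v$ is a partial function from $\dom f$ to $\Val_\kappa$ of size less than $\kappa$. There are at most $\kappa$ tasks. For $f'\supseteq f$, let $f'[v]$ be $f'$ overwritten by $v$. To perform the task at $f'$, ask whether $(r,g)$ decides $\dot x$ for some $g\supseteq f'[v]$. If so, choose such a $g$ and replace $f'$ by $f'\cup g\rs(\dom g\setminus\dom f')$.

Build a continuous increasing chain $\seq{f_\eta:\eta\le\kappa}$ with $f_0=f$, obtaining $f_{\eta+1}$ by performing all tasks for $f_\eta$ in succession. All domains have size at most $\kappa$. Every variant of $f_\kappa$ is $f_\kappa[v]$ for some $v$ of size less than $\kappa$, and $\dom v\subseteq\dom f_\eta$ for some $\eta<\kappa$. If $(r,g)$ decides $\dot x$ for some $g\supseteq f_\kappa[v]$, then the answer was positive when $(r,\dot x,v)$ was performed. So $(r,f_\kappa[v])$ decides $\dot x$.
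\end{proof}

For the next two lemmas, fix a name $\dot x$ for an element of some fixed ordinal less than $\kappa$. Let $Z(r,f)$ be the set of $\nu\in\Ob(\dom f)$ for which there is a block $b$ of level $\kappa_\nu$ such that the function of $b$ extends $f/\nu$, $r\cat b$ is a stem, and $(r\cat b,f^\nu)$ decides $\dot x$.

\begin{lemma}\label{step}
If $Z(r,f)$ is positive, then $(r,f')$ decides $\dot x$ for some $f'\supseteq f$.
\end{lemma}

\begin{proof}
Let $d=\dom f$. By $\kappa$-completeness there are $\tau<\mu$, $Z\in U_\tau(d)$ and $\zeta$ such that for each $\nu\in Z$ we can choose $b_\nu$ and $B_\nu$ with
\begin{equation}\label{wit}
r\cat b_\nu\cat(\kappa,f^\nu,B_\nu)\Vdash\dot x=\zeta ,
\end{equation}
where $b_\nu$ has level $\kappa_\nu$ and its function extends $f/\nu$. Let $D$ be given by Lemma \ref{diag}(3) for the sets $B_\nu$.

Let $(\kappa,g,B)=j_\tau(\nu\mapsto b_\nu)(s_\tau(d))$ and $c=\dom g$. By \eqref{coh} and Lemma \ref{refl}(1), we have $c\in[\tau]^{\le\kappa}$, $g\supseteq f\rs\tau$, and $B\in U_\sigma(c)$ for all $\sigma<\tau$. So $f'=f\cup g$ is a function. Its domain $d'$ satisfies $d'\cap\tau=c$. Define subsets of $\Ob(d')$ by
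\begin{align*}
A_0&=\{\nu\in B: B/\nu\text{ is large}\},\\
A_1&=\{\nu:\dom\nu=d'(\kappa_\nu)\cap\tau,\ \ \nu\rs d\in Z,\ \ b_{\nu\rs d}=(\kappa_\nu,f'/\nu,B/\nu)\},\\
A_2&=\{\nu:A_1/\nu\text{ is positive}\}.
\end{align*}
For $\sigma<\tau$ we have $s_\sigma(d')=s_\sigma(c)$, so $B\in U_\sigma(d')$. By Lemma \ref{refl}(2), $A_0\in U_\sigma(d')$ for all $\sigma<\tau$. By Lemmas \ref{refl}(1) and \ref{diag}(1), $A_1\in U_\tau(d')$. By Lemma \ref{refl}(3), $A_2\in U_\sigma(d')$ for $\tau<\sigma<\mu$. Hence
\[
A'=\{\nu\in A_0\cup A_1\cup A_2:\nu\text{ is thin for }d',\ \nu\rs d\in D,\ \kappa_\nu>\tp(r)\}
\]
is large. Let $t=(\kappa,f',A')$. We show that every extension of $r\cat t$ is compatible with one of the conditions in \eqref{wit}. It follows that $r\cat t\Vdash\dot x=\zeta$.

Write the extension as $r'\cat u$, with $r'\le r$ and $u\le^*t+\seq{\nu_1,\dots,\nu_n}$. We first extend $u$ so that, for some $k$,
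\begin{equation}\label{shape}
\nu_1,\dots,\nu_{k-1}\in A_0\quad\text{and}\quad\nu_k\in A_1 .
\end{equation}
Let $k$ be least with $\nu_k\notin A_0$, or $k=n+1$ if there is none. If $k\le n$ and $\nu_k\in A_1$, we are done. Otherwise let $P=A_1/\nu_k$ if $k\le n$, and $P=A_1$ if $k=n+1$. In both cases $P$ is positive; in the first case this is because $\nu_k\in A_2$. So the pullback of $P$ to the domain of the $k$th block of $u$ contains an object addable to that block. Add it. By \eqref{insert}, this inserts a member of $A_1$ in position $k$. After renaming, \eqref{shape} holds.

Put $\nu=\nu_k$. For $l<k$ we have $\dom\nu_l\subseteq d'(\kappa_{\nu_l})\cap c\subseteq\dom\nu$, so $\nu_l\prec\nu$. Write $u=u_0\cat u_1$, where $u_0$ consists of the first $k$ blocks. By Lemma \ref{nf}(3) and the choice of $D$,
\[
u_0\le^*t/\nu+\seq{\nu_1/\nu,\dots,\nu_{k-1}/\nu},\qquad u_1\le t^\nu\le^*(\kappa,f^{\nu\rs d},B_{\nu\rs d}).
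\]
The block $b_{\nu\rs d}=(\kappa_\nu,f'/\nu,B/\nu)$ has the same function as $t/\nu$. For $l<k$ we have $\nu_l/\nu\in B/\nu$, and $(B/\nu)/(\nu_l/\nu)=B/\nu_l$ is large. So $\seq{\nu_1/\nu,\dots,\nu_{k-1}/\nu}$ is also addable to $b_{\nu\rs d}$. Adding it produces the same levels and functions as adding it to $t/\nu$. Hence $u_0$ has a direct extension $u_0'\le b_{\nu\rs d}$. Then $r'\cat u_0'\cat u_1$ extends both $r'\cat u$ and the condition in \eqref{wit} for $\nu\rs d$.
\end{proof}

For $\eta<\kappa$, let $\Pi_\eta(f)$ be the set of pairs $(r,f^{\nu_1\cdots\nu_k})$, where $r$ is a stem with $\tp(r)\le\eta$, and $\nu_1,\dots,\nu_k$ (with $k\ge0$) are thin objects for $\dom f$ of levels at most $\eta$. Since $\kappa$ is inaccessible, we can fix infinite cardinals $\chi_\eta<\kappa$, independent of $f$, with
\begin{equation}\label{chi}
|\Pi_\eta(f)|\le\chi_\eta .
\end{equation}

\begin{lemma}[Prikry property]\label{prikry}
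If $f$ is saturated for $\dot x$, then every stem $r$ has an extension $r'$ such that $(r',f)$ decides $\dot x$.
\end{lemma}

\begin{proof}
If $(\bar r,\bar f)\in\Pi_\eta(f)$ does not decide $\dot x$, then $Z(\bar r,\bar f)$ is not positive, by Lemma \ref{step} and saturation. Let $B_\eta$ be the complement of the union of these sets $Z(\bar r,\bar f)$. It is large by \eqref{chi}. Let $A$ be the set of thin members of $\triangle_\eta B_\eta$ of level above $\tp(r)$, and let $t=(\kappa,f,A)$.

Take an extension of $r\cat t$ that decides $\dot x$. It has the form $r'\cat\seq{b_1,\dots,b_{n+1}}$, with $r'\le r$ and $\seq{b_1,\dots,b_{n+1}}\le^*t+\seq{\nu_1,\dots,\nu_n}$. For $0\le k\le n$ put $r_k=r'\cat\seq{b_1,\dots,b_k}$ and $f_k=f^{\nu_1\cdots\nu_k}$. By saturation, $(r_n,f_n)$ decides $\dot x$.

Suppose that $k>0$ and $(r_k,f_k)$ decides $\dot x$. Then $b_k$ witnesses that $\nu_k\in Z(r_{k-1},f_{k-1})$. For $\eta=\tp(r_{k-1})$ we have $(r_{k-1},f_{k-1})\in\Pi_\eta(f)$ and $\nu_k\in B_\eta$. So $(r_{k-1},f_{k-1})$ decides $\dot x$. By downward induction, $(r',f)$ decides $\dot x$.
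\end{proof}

\section{The ultrafilter}

Regard a value $(\eta,\gamma,\epsilon)$ as a pointer to coordinate $\gamma$ of the block of level $\eta$. For $p\in\PP$ and $\alpha<\mu$, start at coordinate $\alpha$ of the last block of $p$ and follow the pointers. Stop when the required block or coordinate is absent, or the value is $\emptyset$. The \emph{thread} $T^p_\alpha$ is the finite set of triples read in this way. Their first entries strictly decrease.

If $q\le p$, then $T^p_\alpha\subseteq T^q_\alpha$. Indeed, a direct extension changes no existing value. Adding $\nu$ to a block with function $f$ changes the value only at coordinates $\gamma\in\dom\nu$. At such a coordinate we now read $\nu(\gamma)$, followed by the old value $(f/\nu)(\pi_\nu(\gamma))=f(\gamma)$.

The same computation gives the following description.

\begin{quote}
$(\dagger)$ Let $t=(\kappa,f,A)$ and $\alpha\in\dom f$. Let $q=r\cat u\in\PP$ with $u\le^*t+\seq{\nu_1,\dots,\nu_n}$. Then $T^q_\alpha$ contains $\nu_l(\alpha)$ for each $l$ with $\alpha\in\dom\nu_l$. If $f(\alpha)=\emptyset$, it has no other elements. Otherwise, its other elements have first entry at most that of $f(\alpha)$.
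\end{quote}

Let $G\subseteq\PP$ be generic, and let $T_\alpha=\bigcup_{p\in G}T^p_\alpha$. Each $T_\alpha$ contains at most one triple with any given first entry. For $i<\lambda$ define
\[
X_i=\{\xi<\kappa:\exists\gamma\ (\xi,\gamma,1)\in T_{\alpha_i}\}.
\]

\begin{lemma}\label{tower}
Each $X_i$ is unbounded in $\kappa$, and $X_{i'}\subseteq^*X_i$ whenever $i<i'<\lambda$.
\end{lemma}

\begin{proof}
Take any condition, and extend it so that its last block $(\kappa,f,A)$ has $\alpha_i$ in its domain $d$. Since $\alpha_i\in m_\mu$, Lemma \ref{key}(2) shows that $U_\mu(d)$-almost every $\nu$ is addable and satisfies $\alpha_i\in m_\nu$. Such $\nu$ have arbitrarily high levels below $\kappa$, and adding $\nu$ forces $\kappa_\nu\in X_i$. By density, $X_i$ is unbounded.

Now arrange that $\alpha_{i'}\in d$ as well. We have $\alpha_i\in m_\mu\cap\beta_{i'}$. By Lemma \ref{key}(1), for every $\tau<\mu$, $\alpha_{i'}\in m_\tau$ implies $\alpha_i\in m_\tau$. So we can shrink $A$ to the large set of those $\nu\in A$ for which $\alpha_{i'}\in m_\nu$ implies $\alpha_i\in m_\nu$. By $(\dagger)$, the resulting condition forces that $X_{i'}\setminus X_i$ is bounded.
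\end{proof}

\begin{lemma}\label{normal}
In $V[G]$, every regressive function on $\kappa\setminus\{0\}$ is constant on some $X_i$.
\end{lemma}

\begin{proof}
Let $\dot z$ be a name for a regressive function. Let $p=r\cat t$ be a condition, where $t=(\kappa,f,A)$ has domain $d$. We find an extension of $p$ that forces $\dot z$ to be constant on some $X_i$. By Lemma \ref{sat} we may assume that $f$ is saturated for all the names $\dot z(\eta)$.

\emph{Step 1: apply the extra embedding.}
Let $Z$ be the set of objects addable to $t$. For $\nu\in Z$, apply Lemma \ref{prikry} to the name $\dot z(\kappa_\nu)$, the variant $f^\nu$ and the stem $r\cat(t/\nu)$. We obtain $r_\nu\le r\cat(t/\nu)$, a large set $B_\nu$ and $\zeta_\nu<\kappa_\nu$ such that
\begin{equation}\label{loc}
r_\nu\cat(\kappa,f^\nu,B_\nu)\Vdash\dot z(\kappa_\nu)=\zeta_\nu .
\end{equation}
Let $D$ be given by Lemma \ref{diag}(3) for the sets $B_\nu$. By Lemma \ref{key}(2), $Z\in U_\mu(d)$. So we can define
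\[
q=j_\mu(\nu\mapsto r_\nu)(s_\mu(d)),\qquad \zeta=j_\mu(\nu\mapsto\zeta_\nu)(s_\mu(d))<\kappa .
\]
We have $j_\mu(r)=r$, and $j_\mu(t)/s_\mu(d)=t$ by Lemma \ref{refl}(1). Thus $q\le p$ holds in $N_\mu$. By \eqref{coh}, the strings of $N_\mu$ with last level $\kappa$ are exactly the members of $\PP$, with the same order. Hence $q\in\PP$ and $q\le p$.

Write $q=r'\cat t'$, where $t'=(\kappa,f',A')$ has domain $d'\supseteq d$. Let $Y$ be the set of $\rho\in\Ob(d')$ such that $\rho\rs d\in Z$ and
\[
\dom\rho=d'(\kappa_\rho),\quad r_{\rho\rs d}=r'\cat(t'/\rho),\quad \zeta_{\rho\rs d}=\zeta,\quad (f')^\rho\supseteq f^{\rho\rs d}.
\]
Then $Y\in U_\mu(d')$. The first clause holds almost everywhere by Lemma \ref{diag}(1). The second and third hold by the definitions of $q$ and $\zeta$, since $j_\mu$ fixes $r'$ and $\zeta$, and $j_\mu(t')/s_\mu(d')=t'$. The fourth holds whenever $\dom\rho$ contains the fewer than $\kappa$ coordinates on which $f'\rs d$ and $f$ differ.

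\emph{Step 2: add a marked coordinate.}
Choose $i<\lambda$ with $d'\subseteq\beta_i$. Then $\alpha_i\notin d'$. Let $d''=d'\cup\{\alpha_i\}$ and $f''=f'\cup\{(\alpha_i,\emptyset)\}$. Let $A''$ be the set of $\nu\in\Ob(d'')$ such that
\begin{itemize}
\item $\nu\rs d'$ is in $A'$ and is thin for $d'$, and $\nu\rs d\in D$;
\item if $\alpha_i\in m_\nu$, then $\nu\rs d'\in Y$.
\end{itemize}
The first requirement defines a large set. For the second, fix $\tau<\mu$. If $\alpha_i\notin m_\tau$, then $U_\tau(d'')$-almost every $\nu$ has $\alpha_i\notin m_\nu$. If $\alpha_i\in m_\tau$, then $Y\in U_\mu(d')=U_\tau(d')$ by Lemma \ref{key}(1). So $A''$ is large. Put $t''=(\kappa,f'',A'')$ and $p^*=r'\cat t''\le q$.

\emph{Step 3: $p^*$ forces that $\dot z$ has the constant value $\zeta$ on $X_i$.}
It suffices to show that if $q^*\le p^*$ and $(\xi,\gamma,1)\in T^{q^*}_{\alpha_i}$, then $q^*\Vdash\dot z(\xi)=\zeta$. Write $q^*=r''\cat u$, with $r''\le r'$ and $u\le^*t''+\seq{\nu_1,\dots,\nu_n}$. By $(\dagger)$ there is $k$ with $\xi=\kappa_{\nu_k}$ and $\alpha_i\in m_{\nu_k}$.

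Let $\rho_l=\nu_l\rs d'$ and $\rho=\rho_k$. Then $\rho\in Y$. For $l<k$ the object $\rho_l$ is thin, and $\dom\rho=d'(\xi)$, so $\rho_l\prec\rho$. By Lemma \ref{nf}(1,3), the first $k$ blocks of $u$ form an extension of $t'/\rho$, and $(t'')^{\nu_1\cdots\nu_k}\le^*(t')^\rho$.

It follows that the part of $q^*$ up to and including level $\xi$ extends $r'\cat(t'/\rho)=r_{\rho\rs d}$. The rest of $q^*$ extends the block $(t'')^{\nu_1\cdots\nu_k}$. The function of this block extends $(f')^\rho\supseteq f^{\rho\rs d}$. The members of its set restrict to members of $D_{>\xi}\subseteq B_{\rho\rs d}$. Thus $q^*$ extends the condition in \eqref{loc} for $\rho\rs d$, and so it forces $\dot z(\xi)=\zeta_{\rho\rs d}=\zeta$.
\end{proof}

In $V[G]$ let
\[
W=\{X\subseteq\kappa:\exists i<\lambda\ (X_i\subseteq^*X)\}.
\]
By Lemma \ref{tower}, $W$ is a proper filter containing all final segments of $\kappa$. By Lemma \ref{normal}, every function that is regressive on a final segment is constant on a member of $W$. In particular, for every partition of $\kappa$ indexed by an ordinal less than $\kappa$, one piece is in $W$. Since no bounded set is in $W$, it follows that $\kappa$ is regular in $V[G]$. It also follows that $W$ is a $\kappa$-complete normal ultrafilter.

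The ultrafilter $W$ is generated by the $\subseteq^*$-decreasing sequence $\seq{X_i:i<\lambda}$, and the next lemma shows that $\lambda$ remains regular. This proves Theorem \ref{main}(1).

\section{Cardinal arithmetic and the tower number}

\begin{lemma}\label{card}
$\PP$ preserves all cardinals and cofinalities $\ge\kappa$, and $2^\kappa=\theta$ in $V[G]$.
\end{lemma}

\begin{proof}
Let $z:\kappa\to\mathrm{Ord}$ be in $V[G]$, with name $\dot z$. By Lemma \ref{sat}, some $p\in G$ has a last function $f$ that is saturated for all $\dot z(\eta)$. Let $d=\dom f$. In $V$, define a partial function $\Phi$ as follows. For a stem $r$, a variant $\bar f$ of $f$ and $\eta<\kappa$, let $\Phi(r,\bar f,\eta)$ be the value with which $(r,\bar f)$ decides $\dot z(\eta)$, if there is one. Then $|\Phi|\le\kappa$.

By saturation, if $q=r\cat(\kappa,g,B)\le p$ decides $\dot z(\eta)$, then the value is $\Phi(r,g\rs d,\eta)$. In particular $\ran z\subseteq\ran\Phi$, so $\kappa^+$ remains regular. We have seen that $\kappa$ remains regular, and Lemma \ref{cc} handles the larger cardinals.

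Moreover, $z(\eta)=\Phi(r,g\rs d,\eta)$ for all sufficiently strong $r\cat(\kappa,g,B)\in G$. So $z$ is determined by $G$ and the pair $(f,\Phi)$. For names of $2$-valued functions there are at most $\theta^\kappa\cdot2^\kappa=\theta$ such pairs in $V$. Hence $2^\kappa\le\theta$ in $V[G]$.

For the reverse inequality, let $\alpha\ne\alpha'$ be below $\mu$. Extend any condition so that both lie in the domain $d$ of its last block. Then $U_\mu(d)$-almost every $\nu$ is addable and has both in its domain. Adding such a $\nu$ puts $\nu(\alpha)$ into $T_\alpha$ and $\nu(\alpha')$ into $T_{\alpha'}$. These are different triples with the same first entry, so $T_\alpha\ne T_{\alpha'}$. Thus $\Val_\kappa$, a set of size $\kappa$, has at least $|\mu|=\theta$ subsets in $V[G]$.
\end{proof}

It remains to prove Theorem \ref{main}(3). Let $\chi_\eta$ be as in \eqref{chi}, and put $\delta_\eta=(\chi_\eta^+)^V$.

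\begin{lemma}\label{laver}
For every $z\in\prod_{\eta<\kappa}\delta_\eta$ in $V[G]$, there is $\seq{S_\eta:\eta<\kappa}\in V$ with $|S_\eta|^V\le\chi_\eta$, such that $z(\eta)\in S_\eta$ for all sufficiently large $\eta<\kappa$.
\end{lemma}

\begin{proof}
Let $\dot z$ name a member of the product. Let $r_0\cat(\kappa,f,A)$ be a condition with $f$ saturated for all $\dot z(\eta)$; such conditions are dense. Consider the pairs in $\Pi_\eta(f)$ that decide $\dot z(\eta)$. Let $S_\eta$ be the set of their values, and let $B_\eta$ be the intersection of one witnessing large set for each of them. Let $A^*$ be the set of thin members of $A\cap\triangle_\eta B_\eta$, and put $p^*=r_0\cat(\kappa,f,A^*)$.

Fix $\eta\ge\tp(r_0)$. For $(r,\bar f)\in\Pi_\eta(f)$, the condition
\begin{equation}\label{pre}
r\cat(\kappa,\bar f,A^*_{>\eta})
\end{equation}
forces $\dot z(\eta)\in S_\eta$. Indeed, consider an extension $r'\cat u$, where $r'\le r$. Lemma \ref{prikry} gives $r''\le r'$ such that $(r'',\bar f)$ decides $\dot z(\eta)$. This pair is in $\Pi_\eta(f)$, and $A^*_{>\eta}\subseteq B_\eta$. So $r''\cat u$ forces $\dot z(\eta)\in S_\eta$.

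Now let $q\le p^*$. In the first block of $q$ of level greater than $\eta$, remove all objects of level at most $\eta$. By Lemma \ref{nf}(4), the result extends a condition of the form \eqref{pre}. Here $r$ is the part of $q$ of levels at most $\eta$, and $\bar f=f^{\nu_1\cdots\nu_k}$, where $\nu_1,\dots,\nu_k$ are the objects of level at most $\eta$ in the sequence that lemma gives for the last block of $p^*$. Hence $p^*\Vdash\dot z(\eta)\in S_\eta$.
\end{proof}

Recall that a family of subsets of $\kappa$ has the \emph{strong intersection property} if any fewer than $\kappa$ of its members have intersection of size $\kappa$. The cardinal $\mathfrak p_\kappa$ is the least size of such a family with no pseudo-intersection of size $\kappa$. The cardinal $\mathfrak t_\kappa$ is defined in the same way for families well-ordered by $\supseteq^*$. One always has $\kappa^+\le\mathfrak p_\kappa\le\mathfrak t_\kappa$. Garti \cite{Ga} proved that if $\kappa^{<\kappa}=\kappa>\omega$ and $\mathfrak p_\kappa=\kappa^+$, then $\mathfrak t_\kappa=\kappa^+$; see also \cite[Theorem 1.3]{FMSS}. So the next lemma completes the proof of Theorem \ref{main}.

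\begin{lemma}
In $V[G]$, $\mathfrak p_\kappa=\kappa^+$.
\end{lemma}

\begin{proof}
Work in $V[G]$, where $\kappa$ is measurable. The set $Q=\bigcup_{\xi<\kappa}\prod_{\eta<\xi}\delta_\eta$ has size $\kappa$. For $x\in V\cap\prod_{\eta<\kappa}\delta_\eta$ and $\gamma<\kappa$, let
\[
Q_{x,\gamma}=\{y\in Q:\exists\eta\in\dom y\setminus\gamma\ \ (y(\eta)=x(\eta))\}.
\]
By GCH in $V$, there are at most $\kappa^+$ of these sets. They have the strong intersection property, since fewer than $\kappa$ requirements can be met at distinct coordinates. We show that no $Y\subseteq Q$ of size $\kappa$ is a pseudo-intersection.

For each $\xi<\kappa$ choose $y_\xi\in Y$ with $\dom y_\xi>\xi$. For each $\eta<\kappa$, let $z_0(\eta)$ be the value of $y_\xi(\eta)$ for $W$-almost all $\xi$. By normality, there is $I\in W$ such that $y_\xi\rs\xi=z_0\rs\xi$ for all $\xi\in I$. Intersecting $I$ with a club, we may assume that the intervals $[\xi,\dom y_\xi)$ for $\xi\in I$ are pairwise disjoint. Choose $z_1\in\prod_\eta\delta_\eta$ that agrees with $y_\xi$ on $[\xi,\dom y_\xi)$ for each $\xi\in I$.

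Apply Lemma \ref{laver} to $z_0$ and $z_1$. Since $\delta_\eta=(\chi_\eta^+)^V$, there are $x\in V\cap\prod_\eta\delta_\eta$ and $\gamma<\kappa$ such that $x(\eta)\notin\{z_0(\eta),z_1(\eta)\}$ for all $\eta\ge\gamma$. Then $\{y_\xi:\xi\in I\}$ is a subset of $Y$ of size $\kappa$ that is disjoint from $Q_{x,\gamma}$.
\end{proof}

\end{document}
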